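\documentclass[reqno,letterpaper,11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\setlist[enumerate]{label={\normalfont(\roman*)},itemsep=0pt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{intromain}{Theorem \ref{thm:main}}
\newtheorem*{introminor}{Theorem \ref{thm:minor}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\treeht}{\operatorname{ht}}
\newcommand{\pred}{\operatorname{pred}}
\newcommand{\down}[1]{\lceil #1\rceil}
\newcommand{\cone}[1]{\lfloor #1\rfloor}
\newcommand{\restr}{\mathbin{\upharpoonright}}
\newcommand{\infl}[1]{#1\mathbin{\#}\mathbb{N}}

\title{Ray inflations of special trees and their minors}
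\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Aurichi, Fernandes, and Magalh\~aes J\'unior proved that, for pruned
$\omega_1$-trees, a ray inflation over a non-special tree is never a
subdivision of the ray inflation of a sparse graph with uniformly finite
adhesion. We give a short elementary proof that uses no clubs and no
analysis of rays. It shows more: if $T$ has height at most $\omega_1$ and
some $T$-graph is a minor of a subdivided ray inflation over a special tree,
then $T$ is special. We also shorten the proof of their rigidity theorem for
embeddings between ray inflations, and recover their application to Halin's
end degree conjecture in a stronger form.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

Following Halin~\cite{Halin1964}, an \textbf{end} of a graph is a class of
rays under the relation of being joined by infinitely many disjoint paths.
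Its \textbf{degree} is the largest number of disjoint rays that it contains.
Halin's grid theorem~\cite{Halin1965} finds a subdivided hexagonal quarter
grid in each end of infinite degree, and his end degree
conjecture~\cite[Conjecture~6.1]{Halin2000} proposed an extension to
uncountable degrees: each end $\varepsilon$ should have a \textbf{ray
graph}. This is a connected graph whose vertices are $\deg(\varepsilon)$
disjoint rays of $\varepsilon$, in which each edge is witnessed by
infinitely many disjoint paths between its two rays, all the witnessing
paths being internally disjoint from each other and from the rays.

Geschke, Kurkofka, Melcher, and Pitz~\cite{GKMP} refuted the conjecture for
degree $\aleph_1$; see \cite{Fernandes,PitzTietgen} for later work. Their
counterexample is the ray inflation $\infl{G}$ of a sparse graph $G$ with
uniformly finite adhesion on a special Aronszajn tree, and they asked
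whether every counterexample of degree $\aleph_1$ contains a subdivision of
such a graph \cite[Question~2]{GKMP}. Motivated by this question, Aurichi,
Fernandes, and Magalh\~aes J\'unior proved the following
\cite[Theorem~4.2]{AFM}.

\begin{intromain}
Suppose that $G_T$ and $G_S$ are sparse graphs on pruned $\omega_1$-trees
$T$ and $S$, that $T$ is not special, and that $G_S$ has uniformly finite
adhesion. Then no subdivision of $\infl{G_S}$ is isomorphic to $\infl{G_T}$.
\end{intromain}

Their proof matches the levels of the two graphs on a club. An auxiliary
sparse graph on these levels, together with the fact that an
$\omega_1$-tree which is special on a club is special, gives a node on one
of them at which $G_T$ fails to have uniformly finite adhesion. Vertex
degrees and a bound on the boundaries of cones then locate the image of the
ray at that node and lead to a contradiction.

We avoid all of these steps. The part of $\infl{G_T}$ lying over the nodes
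$u\ge t$ is connected, so its image under an isomorphism has a least node
$\varphi(t)$ in $S$. The map $\varphi\colon T\to S$ is monotone and has
countable fibres, and therefore $T$ is special whenever $S$ is. Adhesion is
needed only to know that $S$ is special. Since the argument uses only the
connectedness and disjointness of the rays, it applies equally to minors,
and the trees need not be pruned or have countable levels.

\begin{introminor}
Let $S$ and $T$ be order trees of height at most $\omega_1$, and let $G_S$
be a sparse $S$-graph. If $S$ is special and some $T$-graph is a minor of a
subdivision of $\infl{G_S}$, then $T$ is special.
\end{introminor}

The two facts behind the definition of $\varphi$, that cones are connected
and that connected sets have least elements, are standard and go back to
Brochet and Diestel~\cite[\S2]{BrochetDiestel}. The closest earlier argument
we know is that of Pitz~\cite[Lemmas~3.3 and~3.4]{Pitz}, who excludes
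certain minors of $T$-graphs by considering the least node of each branch
set. We instead minimise over all the branch sets of a cone, which makes the
map monotone. That uniformly finite adhesion implies specialness is due to
Kurkofka and Pitz~\cite[Theorem~4.6]{KurkofkaPitz}. We prove these facts as
well, so the proofs of the two theorems above rely on no cited result.

The paper~\cite{AFM} also proves a rigidity theorem: an embedding between
ray inflations induces an embedding of the trees on a club of levels. We
show that a restriction of the same map $\varphi$ is such an embedding
(Theorem~\ref{thm:rigidity}). Here our proof is a shortening of theirs
rather than a different argument.

Section~\ref{sec:preliminaries} collects the definitions, and
Section~\ref{sec:least} constructs $\varphi$. Theorems~\ref{thm:minor}
and~\ref{thm:main} are proved in Section~\ref{sec:minors}.
Section~\ref{sec:embeddings} treats rigidity, Section~\ref{sec:ends} gives
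the application to Halin's conjecture, and Section~\ref{sec:open} records
what the method leaves open.

\section{Trees, sparse graphs, and ray inflations}\label{sec:preliminaries}

For undefined terms see \cite{Diestel} and~\cite{Jech}.

\subsection{Order trees}

An \emph{order tree} is a partial order $T$ with a least element, the
\emph{root}, in which each set $\down{t}:=\{u:u\le t\}$ is well ordered.
The \emph{cone} at $t$ is $\cone{t}:=\{u:u\ge t\}$, and the \emph{height}
$\treeht(t)$ is the order type of $\{u:u<t\}$. A non-root node $t$ is a
\emph{successor} if this last set has a maximum $\pred(t)$, and a
\emph{limit} otherwise.

\emph{All our trees have height at most $\omega_1$}; that is, every
$\down{t}$ is countable. Such a tree is an \emph{$\omega_1$-tree} if, for
every $\alpha<\omega_1$, the nodes of height $\alpha$ form a non-empty
countable set. A tree is \emph{special} if countably many antichains cover
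it. Equivalently, it has a colouring with countably many colours in which
$t$ and $t'$ receive different colours whenever $t<t'$.

\subsection{Sparse graphs and adhesion}

A \emph{$T$-graph} is a graph on $T$ in which adjacent nodes are comparable
and, whenever $t<u$, the node $u$ has a neighbour $u'$ with $t\le u'<u$.

\begin{definition}
For each limit $t\in T$, fix a strictly increasing sequence
$\langle C_n(t):n\in\omega\rangle$ cofinal in $\{u:u<t\}$. For each
successor $t$, put $C_n(t):=\pred(t)$ for all $n$. The $T$-graph whose edges
are the pairs $\{t,C_n(t)\}$ is called \emph{sparse}. It has \emph{uniformly
finite adhesion} if, for every limit $t$, the set
\[
  F_t:=\{v<t: v\text{ is adjacent to some }u>t\}
\]
is finite.
\end{definition}

\subsection{Ray inflations and minors}

\begin{definition}
The \emph{ray inflation} $\infl{G}$ of a sparse $T$-graph $G$ is the graph
on $T\times\omega$ consisting of the \emph{horizontal rays}
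$R_t:=(t,0)(t,1)(t,2)\dots$, for $t\in T$, and of an edge from $(t,n)$ to
$(C_n(t),n)$ for every non-root $t$ and every $n\in\omega$.
\end{definition}

A \emph{subdivision} of a graph replaces its edges by internally disjoint
finite paths. A graph $G$ is a \emph{minor} of a graph $J$ if there are
disjoint non-empty connected sets $X_v\subseteq V(J)$, for $v\in V(G)$, such
that $J$ has an $X_v$--$X_w$ edge whenever $vw\in E(G)$. These \emph{branch
sets} may be infinite. In particular, a sparse graph $G$ is a minor of
$\infl{G}$, with the horizontal rays as branch sets.

\section{Least labels}\label{sec:least}

Let $S$ be an order tree. An \emph{$S$-labelling} of a graph $J$ is a map
$p\colon V(J)\to S$ with countable fibres that gives comparable, possibly
equal, labels to adjacent vertices.

For example, the first coordinate is an $S$-labelling of $\infl{G_S}$, for
any sparse $S$-graph $G_S$. It extends to every subdivision: give the new
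vertices on an edge the larger of the labels of its two endvertices.
Adjacent vertices still have comparable labels. The fibres remain countable,
because the edges with larger label $s$ are the edges of $R_s$ and the edges
$(s,n)(C_n(s),n)$.

\begin{lemma}\label{lem:least}
If $p$ is an $S$-labelling of $J$ and $X\subseteq V(J)$ is non-empty and
connected, then $p[X]$ has a least element.
\end{lemma}

\begin{proof}
Take $s\in p[X]$ of least height. Suppose that $x,y\in X$ are adjacent and
$p(x)\ge s$. Either $p(y)\ge p(x)$, or $p(y)$ and $s$ both lie in the chain
$\down{p(x)}$. In both cases $p(y)$ is comparable with $s$, so $p(y)\ge s$
by the choice of $s$. As $X$ is connected, all its labels are at least $s$.
\end{proof}

\begin{proposition}\label{prop:map}
Let $p$ be an $S$-labelling of $J$, and let a $T$-graph $G$ be a minor of
$J$ with branch sets $X_t$, $t\in T$. Then
\[
  \varphi(t):=\min p[U_t],\qquad\text{where }U_t:=\bigcup_{u\ge t}X_u,
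\]
defines a map $\varphi\colon T\to S$ with countable fibres such that
$t\le t'$ implies $\varphi(t)\le\varphi(t')$.
\end{proposition}

\begin{proof}
Every $u>t$ has a neighbour $u'$ in $G$ with $t\le u'<u$. Since $\down{u}$
is well ordered, finitely many such steps lead from $u$ to $t$. Thus
$\cone{t}$ is connected in $G$, so $U_t$ is connected in $J$, and
$\varphi(t)$ exists by Lemma~\ref{lem:least}. If $t\le t'$, then
$U_t\supseteq U_{t'}$, and hence $\varphi(t)\le\varphi(t')$.

Fix $s\in S$. If $\varphi(t)=s$, then $t\in\down{u}$ for some $u$ whose
branch set meets $p^{-1}(s)$. There are only countably many such $u$,
because $p^{-1}(s)$ is countable and the branch sets are disjoint. Each
$\down{u}$ is countable, so $\varphi^{-1}(s)$ is countable.
\end{proof}

\section{Minors of subdivisions}\label{sec:minors}

\begin{theorem}\label{thm:minor}
Let $S$ and $T$ be order trees of height at most $\omega_1$, and let $G_S$
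be a sparse $S$-graph. If $S$ is special and some $T$-graph is a minor of a
subdivision of $\infl{G_S}$, then $T$ is special.
\end{theorem}

\begin{proof}
The subdivision has an $S$-labelling, so Proposition~\ref{prop:map} provides
$\varphi\colon T\to S$. Let the colouring $c\colon S\to\omega$ witness that
$S$ is special, and let $e\colon T\to\omega$ be injective on each fibre of
$\varphi$. Colour $t\in T$ with the pair $\bigl(c(\varphi(t)),e(t)\bigr)$.
If $t<t'$, then either $\varphi(t)<\varphi(t')$ and the first coordinates
differ, or $\varphi(t)=\varphi(t')$ and the second coordinates differ.
\end{proof}

It remains to pass from adhesion to specialness. The map $g$ in the next
proof is taken from Kurkofka and Pitz, who conclude by a theorem of
Todor\v{c}evi\'c on regressive maps~\cite[Theorem~2.4]{Todorcevic}. We carry
out the usual iteration of the regressive map directly.

\begin{lemma}[Kurkofka and Pitz~\cite{KurkofkaPitz}]\label{lem:special}
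If a sparse $S$-graph has uniformly finite adhesion, then $S$ is special.
\end{lemma}

\begin{proof}
For a successor $s$, put $g(s):=\pred(s)$. For a limit $s$, let $g(s)$ be
any node $C_n(s)$ outside the finite set $F_s$. If $s<s'$ are non-root nodes
of the same type, successor or limit, then $g(s)\ne g(s')$. Indeed, for
successors we have $g(s)<s\le g(s')$, and for limits equality would put
$g(s)$ in $F_s$.

The decreasing sequence $s,g(s),g^2(s),\dots$ reaches the root in finitely
many steps. Colour $s$ with the finite word listing the types of its
non-root terms. Suppose that some $s<s'$ have the same word, and choose them
with this word as short as possible. Only the root has the empty word, so
$s$ and $s'$ are non-root nodes of the same type. Then $g(s)$ and $g(s')$
are distinct nodes of the chain $\down{s'}$ with the same shorter word, a
contradiction.
\end{proof}

\begin{theorem}[Aurichi, Fernandes, and Magalh\~aes J\'unior~\cite{AFM}]
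\label{thm:main}
Suppose that $G_T$ and $G_S$ are sparse graphs on pruned $\omega_1$-trees
$T$ and $S$, that $T$ is not special, and that $G_S$ has uniformly finite
adhesion. Then no subdivision of $\infl{G_S}$ is isomorphic to $\infl{G_T}$.
\end{theorem}

\begin{proof}
The tree $S$ is special by Lemma~\ref{lem:special}. By
Theorem~\ref{thm:minor}, no subdivision of $\infl{G_S}$ has $G_T$ as a
minor, whereas $\infl{G_T}$ does.
\end{proof}

The hypothesis that the trees are \emph{pruned}, that is, have no maximal
nodes, was not used.

\section{Graph embeddings}\label{sec:embeddings}

We turn to the rigidity theorem \cite[Theorem~5.5]{AFM}. A \emph{graph
embedding} is an injective map that preserves adjacency. For
$C\subseteq\omega_1$, let $T\restr C$ be the set of nodes of $T$ with height
in $C$.

In a ray inflation, call $\rho(t,n):=\treeht(t)$ the \emph{rank} of $(t,n)$
and, if $t$ is not the root, call $(C_n(t),n)$ its \emph{parent}. The parent
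of a vertex is its only neighbour of smaller rank, and every non-horizontal
edge joins a vertex to its parent. This observation appears in the proof of
\cite[Lemma~5.2]{AFM}, where it serves to describe the boundaries of cones.
We apply it directly to the image of a ray. The choice of the club and the
last step of the proof also follow~\cite{AFM}.

\begin{theorem}[\cite{AFM}]\label{thm:rigidity}
Suppose that $G_S$ and $G_T$ are sparse graphs on $\omega_1$-trees $S$ and
$T$, and that $f\colon\infl{G_S}\to\infl{G_T}$ is a graph embedding. Then,
for some club $C\subseteq\omega_1$ of non-zero limit ordinals, there is a
level-preserving order embedding $\pi\colon S\restr C\to T\restr C$ such
that $f[R_s]$ is a tail of $R_{\pi(s)}$ for all $s\in S\restr C$.
\end{theorem}

\begin{proof}
For each $\beta<\omega_1$, only countably many vertices $x$ have
$\rho(x)=\beta$ or $\rho(f(x))=\beta$. Let $h(\beta)<\omega_1$ bound both
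$\rho(x)$ and $\rho(f(x))$ for all of them. The non-zero countable limit
ordinals closed under $h$ form a club $C$, and
\begin{equation}\label{eq:club}
  \rho(x)<\alpha\iff\rho(f(x))<\alpha\qquad(\alpha\in C).
\end{equation}
Apply Proposition~\ref{prop:map}, with $S$ and $T$ interchanged, to the
branch sets $f[R_s]$, and let $\pi$ be the restriction of the resulting map
to $S\restr C$. Thus $\pi$ is monotone, and $\pi(s)$ is the least first
coordinate in $f[\cone{s}\times\omega]$.

Let $s$ have height $\alpha\in C$. By \eqref{eq:club}, all vertices of
$f[\cone{s}\times\omega]$ have rank at least $\alpha$, so
$\treeht(\pi(s))\ge\alpha$. Also by \eqref{eq:club}, each vertex of $f[R_s]$
has a neighbour of rank below $\alpha$, which must be its parent. None of
these parents lies on $f[R_s]$, so this ray uses only horizontal edges and
is a tail of some $R_t$. Moreover, $\treeht(C_n(t))<\alpha$ for all large
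$n$, and cofinality gives $\treeht(t)\le\alpha$. As $\pi(s)\le t$, we
conclude that $\pi(s)=t$ and that this node has height $\alpha$.

Disjoint rays cannot be tails of the same ray, so $\pi$ is injective.
Finally, suppose that $\pi(s)\le\pi(s')$, and let $r\le s'$ have the same
height as $s$. Then $\pi(r)$ and $\pi(s)$ are nodes of equal height in
$\down{\pi(s')}$. Hence $\pi(r)=\pi(s)$, and $s=r\le s'$.
\end{proof}

An $\omega_1$-tree is \emph{almost-Suslin} if none of its antichains has a
stationary set of heights. The following is deduced as in
\cite[Corollary~5.6]{AFM}.

\begin{corollary}[\cite{AFM}]\label{cor:almost-suslin}
If $G_S$ is a sparse graph on a special $\omega_1$-tree $S$ and $G_T$ is a
sparse graph on an almost-Suslin $\omega_1$-tree $T$, then $\infl{G_S}$ is
not isomorphic to a subgraph of $\infl{G_T}$.
\end{corollary}

\begin{proof}
Otherwise take $C$ and $\pi$ from Theorem~\ref{thm:rigidity}. Countably many
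antichains cover $S\restr C$. Their sets of heights cover the club $C$, so
one of these sets is stationary. The image of that antichain under $\pi$ is
an antichain of $T$ with the same heights, a contradiction.
\end{proof}

\section{Ends without ray graphs}\label{sec:ends}

Theorem~\ref{thm:minor} strengthens the application in
\cite[Theorem~6.3]{AFM}. Call a tree \emph{semi-special} if countably many
antichains cover its successor nodes. We use the same three known facts
as~\cite{AFM}.
\begin{enumerate}[label=(\alph*)]
\item Under $\diamondsuit_{\omega_1}$ there is a semi-special
$\omega_1$-tree that is not special. This is due to Baumgartner; see
\cite{Devlin}, together with \cite[Theorem~4.5]{KurkofkaPitz} for the
terminology.
\item A semi-special $\omega_1$-tree $T$ carries a sparse $T$-graph in which
the cone at each successor has only finitely many neighbours outside it
\cite[Lemma~4.2 and the proof of Theorem~4.6]{KurkofkaPitz}. The
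construction goes back to~\cite{DiestelLeader}.
\item The ray inflation of a sparse graph on an $\omega_1$-tree has exactly
one end, and this end has degree $\aleph_1$ \cite[Lemma~6.2]{GKMP}.
\end{enumerate}
The counting argument below condenses those of \cite[Theorem~6.6]{GKMP} and
\cite[Proposition~6.1]{AFM}.

\begin{theorem}\label{thm:diamond}
Under $\diamondsuit_{\omega_1}$, some one-ended graph $I$ has the following
properties.
\begin{enumerate}
\item Its end has degree $\aleph_1$ and has no ray graph.
\item It is not a minor of any subdivision of a ray inflation over a special
tree.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $T$ as in (a) and a sparse $T$-graph $G$ as in (b), and put
$I:=\infl{G}$. Since $G$ is a minor of $I$, Theorem~\ref{thm:minor} gives
(ii). By (c), it remains to exclude a ray graph.

A ray graph, being connected and uncountable, would have a vertex $R$ of
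uncountable degree. Each of its neighbouring rays, together with the
interiors of the paths joining it to $R$, forms a connected set with
infinitely many neighbours on $R$, and these sets are disjoint. Choose
$\alpha<\omega_1$ greater than all ranks on $R$. One of the sets, say $D$,
avoids the countably many vertices of rank at most $\alpha$. By
Lemma~\ref{lem:least}, $D\subseteq\cone{t}\times\omega$ for some $t$ of
height $\alpha+1$. Let $A$ be the finite set of neighbours of $\cone{t}$ in
$G-\cone{t}$. A neighbour of $D$ on $R$ has the form $(C_n(u),n)$ with
$u\ge t$ and $\treeht(C_n(u))<\alpha$. Then $u$ is a limit and
$C_0(u),\dots,C_n(u)$ are distinct elements of $A$, so $n<|A|$. Thus $D$ has
at most $|A|^2$ neighbours on $R$, a contradiction.
\end{proof}

\section{Open problems}\label{sec:open}

Theorem~\ref{thm:minor} restricts what an inflation over a special tree can
contain. Question~2 of~\cite{GKMP} and Conjecture~7.3 of~\cite{AFM} concern
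the opposite direction, namely which graphs contain a subdivision of such an
inflation, and we do not settle either of them. If $\infl{G_T}$ contains a
subdivision of $\infl{G_S}$, then Proposition~\ref{prop:map} still gives a
monotone map $S\to T$ with countable fibres. However, a map with these
properties need not send antichains to antichains, as the proof of
Corollary~\ref{cor:almost-suslin} would require.

\end{document}
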